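\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\CC{\mathcal{C}}
\def\XX{\mathcal{X}}
\def\ZZ{\mathcal{Z}}
\def\SS{\mathcal{S}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title{Exact index and coindex sequences for dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p$, the $p$-periodic points of a fixed-point free dynamical system form a free $\Z/p\Z$-space. Shi and Tsukamoto gave a system for which the coindex of this space tends to infinity, at an unknown rate. We compute the index and the coindex of their example for every prime. For $p\ge 7$ they are $\lfloor (p+1)/3\rfloor+1$ and $\lfloor (p+1)/3\rfloor-1$ respectively. We also find, for every $p\geq 5$, the largest possible index in a system of given color number. Finally we prove that a family of compact free $\Z/p\Z$-spaces, one for each prime, is the family of periodic point sets of a fixed-point free system if and only if its index grows at most linearly.
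\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on $\Z_p$-index}

Let $p$ be a prime and $\Z_p:=\Z/p\Z$. A \textbf{$\Z_p$-space} is a space $Y$ with a homeomorphism $T$ such that $T^p=\mathrm{id}$. It is \textbf{free} if $T$ has no fixed point. By a \textbf{$\Z_p$-map} we mean an equivariant continuous map.

The symbol $E_n\Z_p$ stands for any $n$-dimensional, $(n-1)$-connected finite simplicial complex with a free simplicial action of $\Z_p$. Any two such complexes admit $\Z_p$-maps to each other, and a $\Z_p$-map $E_m\Z_p\to E_n\Z_p$ exists exactly when $m\le n$ \cite[\S 6.2]{Mat03}. The \textbf{index} and the \textbf{coindex} of a free $\Z_p$-space $Y$ are
\begin{align*}
\ind_p Y&:=\min\{n: \text{there is a $\Z_p$-map } Y\to E_n\Z_p\},\\
\coind_p Y&:=\max\{n: \text{there is a $\Z_p$-map } E_n\Z_p\to Y\}.
\end{align*}
Both are $-1$ if $Y$ is empty. They are monotone under $\Z_p$-maps, and $\coind_pY\le \ind_pY$.

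\subsection{Background on dynamical systems}

A \textbf{dynamical system} $(X,T)$ consists of a compact metrizable space and a homeomorphism of it. Put $P_p(X):=\{x\in X: T^px=x\}$. When $T$ has no fixed point, this is a free $\Z_p$-space. Tsukamoto, Tsutaya and Yoshinaga found a restriction on these spaces.

\begin{thm}[\cite{TTY20}, Theorem 1.2]\label{thm:TTY}
For every fixed-point free dynamical system $(X,T)$ we have $\ind_pP_p(X)=O(p)$.
\end{thm}

They asked whether this sequence can be unbounded. Shi and Tsukamoto answered with the following example. Let $\SS=\R/2\Z$, with the metric $\rho(x,y)=\min_{n\in\Z}|x-y-2n|$. Let $\sigma$ denote the left shift on any sequence space, and set
\[
\ZZ:=\left\{x\in\SS^\Z: \max\bigl(\rho(x_{i-1},x_i),\rho(x_i,x_{i+1})\bigr)\ge \tfrac12 \text{ for all } i\in\Z\right\}.
\]

\begin{thm}[\cite{ST21}]\label{thm:ST}
$\coind_pP_p(\ZZ)\to\infty$ as $p\to\infty$.
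\end{thm}

Their proof goes through the marker property and gives no rate. They left the growth of this sequence as an open problem, and asked whether Theorem \ref{thm:TTY} is optimal.

Older work on colorings of periodic maps is relevant here. A system $(X,T)$ is \textbf{$n$-colorable} if $X$ is covered by open sets $U_1,\dots,U_n$ with $U_a\cap T^{-1}U_a=\emptyset$ for all $a$. The least such $n$ is the \textbf{color number}; by compactness it is finite for every fixed-point free system. Let $\Delta^{n-1}\subset\R^n$ be the standard simplex. The subshift
\[
\CC_n:=\{t\in(\Delta^{n-1})^\Z: \supp t_i\cap\supp t_{i+1}=\emptyset\text{ for all } i\in \Z\}
\]
is $n$-colorable, and a partition of unity maps every $n$-colorable system equivariantly into it. The space $P_p(\CC_n)$ is the graph coloring complex $\Hom(C_p,K_n)$ of \cite{BK07,Koz08}, on which $\Z_p$ acts by rotating the cycle.

Steinlein studied how large an $n$-colorable free $\Z_p$-space can be, measured by its genus (the index plus one). For $p\geq 5$ and $n\geq 3$ he bounded the index by $(n-3)(p-1)/2+1$; see \cite{Ste79,AFV02}. In \cite{Ste84} he showed that a free $\Z_p$-sphere of dimension $(m-1)(p-1)-1$ is $4m$-colorable. This already implies that the coindex of $P_p(\CC_8)$ grows linearly, so the mere existence of linear growth should be credited to him. These results give no lower bound for $\ZZ$. For large $n$ and $p$ they place the optimal bound between about $np/4$ and about $np/2$.

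\subsection{Main results}

Throughout the paper we write
\[
k=k(p):=\left\lfloor\frac{p+1}{3}\right\rfloor ,
\]
so that $p=3k\pm1$ unless $p=3$. Our main theorem replaces the limit in Theorem \ref{thm:ST} by exact values.

\begin{thm}\label{thm:main}
For every prime $p\ge7$,
\[
\coind_pP_p(\ZZ)=k-1,\qquad \ind_pP_p(\ZZ)=k+1.
\]
For $p=2,3,5$ the coindex is $1$, and the index is $1,2,2$ respectively.
\end{thm}

Thus both sequences are asymptotic to $p/3$, and they differ at every odd prime. The next result is the sharp quantitative form of Theorem \ref{thm:TTY}. It closes the gap between Steinlein's bounds.

\begin{thm}\label{thm:color}
Let $n\ge4$ and let $p\ge5$ be prime. Every $n$-colorable dynamical system $(X,T)$ satisfies
\[
\ind_pP_p(X)\le (n-3)k+1,
\]
and equality holds for $X=\CC_n$. Moreover, $\coind_pP_p(\CC_n)\ge(n-3)k-1$.
\end{thm}

For $p=5$ the upper bound is Steinlein's, and we make no priority claim for other individual small primes.

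Give $\SS^N$ the maximum metric $\rho_N$, and let
\[
\XX(\SS^N,1,\delta):=\{x\in(\SS^N)^\Z:\rho_N(x_i,x_{i+1})\ge\delta\text{ for all } i\in\Z\}.
\]
It was deduced in \cite{ST21} that the coindex sequence of this system diverges for $N\ge2$ and $\delta<1/2$. We can compute it as well.

\begin{thm}\label{thm:torus}
For $N\ge2$, $0<\delta\le1$ and every odd prime $p$,
\[
\coind_pP_p\bigl(\XX(\SS^N,1,\delta)\bigr)=(N-1)(p-1)-1.
\]
\end{thm}

Finally, Theorem \ref{thm:TTY} is the only restriction on the sets of points of prime period, even up to equivariant homeomorphism.

\begin{thm}\label{thm:real}
For each prime $p$ let $Y_p$ be a compact metrizable free $\Z_p$-space, possibly empty. The following are equivalent.
\begin{itemize}
\item[(1)] There is a fixed-point free dynamical system $(X,T)$ such that $P_p(X)$ is equivariantly homeomorphic to $Y_p$ for every $p$.
\item[(2)] $\sup_p(\ind_pY_p)/p<\infty$.
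\end{itemize}
\end{thm}

Taking $Y_p=E_{a_p}\Z_p$, or $Y_p=\emptyset$ if $a_p=-1$, we obtain a complete list of the possible sequences.

\begin{cor}
A sequence of integers $a_p\ge-1$, indexed by the primes, is the index sequence of a fixed-point free dynamical system if and only if $a_p=O(p)$. The same holds for coindex sequences.
\end{cor}

The proofs do not use the marker property. We compare the sets of periodic points directly with the independence complex of the $p$-cycle, whose homotopy type was found by Kozlov \cite{Koz99}. Two related quantities are not determined here. Theorem \ref{thm:color} leaves three possible values for the coindex of $P_p(\CC_n)$, and we do not compute the index in Theorem \ref{thm:torus}.

\section{Preliminaries}

We fix a prime $p$ and write $G=\Z_p$ and $E_n=E_n\Z_p$. We identify $p$-periodic sequences with families indexed by $\Z_p$, on which $G$ acts by $(\sigma x)_i=x_{i+1}$.

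\subsection{Properties of $\Z_p$-index}

If $Y$ is an $(n-1)$-connected $G$-space, there is a $G$-map $E_n\to Y$ \cite[\S6.2]{Mat03}. The next two lemmas are standard.

\begin{lem}\label{lem:union}
If a metrizable free $G$-space $Y$ is the union of invariant open sets $U$ and $V$, then $\ind_pY\le\ind_pU+\ind_pV+1$.
\end{lem}

\begin{proof}
An invariant partition of unity combines $G$-maps $U\to E_a$ and $V\to E_b$ into a $G$-map $Y\to E_a*E_b=E_{a+b+1}$.
\end{proof}

\begin{lem}\label{lem:dim}
Let $Y$ be a finite free simplicial $G$-complex and $n\ge1$. If $H^i(Y;\Z)=0$ for all $i>n$, then $\ind_pY\le n$.
\end{lem}

\begin{proof}
For a $\Z G$-module $M$, let $h^i(M)$ be the cohomology of $\Hom_G(C_*(Y),M)$. If $M$ is free, $h^i(M)$ is a direct sum of copies of $H^i(Y;\Z)$. In general, choose an exact sequence $0\to M'\to F\to M\to0$ with $F$ free. Then $h^i(M)$ injects into $h^{i+1}(M')$ for $i>n$. Descending induction from $i>\dim Y$ gives $h^i(M)=0$ for all $M$ and all $i>n$.

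The $n$-skeleton of $Y$ has a $G$-map to $E_n$, where we take $E_1$ to be a circle. The obstructions to obtaining a $G$-map on all of $Y$ lie in the groups $h^{i+1}(\pi_i(E_n))$ with $i\ge n$ \cite[II.3]{tD87}, which vanish.
\end{proof}

For odd $p$ we use Borel cohomology $H^*_G$ with coefficients in $\F_p$. Each $H^i(BG)$ is one-dimensional; let $w_i$ be a generator. Let $u\in H^2(BG)$ be the Euler class of the rotation through $2\pi/p$. Multiplication by $u$ is an isomorphism $H^i(BG)\to H^{i+2}(BG)$ for all $i\ge0$. We keep the same name for a class on $BG$ and its pullback to a $G$-space. We need three elementary facts.
\begin{itemize}
\item[(a)] If $Y$ has a $G$-map to $E_n$, then $w_{n+1}=0$ in $H_G^*(Y)$.
\item[(b)] If $Y$ is $(n-1)$-connected, then $H^i(BG)\to H^i_G(Y)$ is bijective for $i<n$ and injective for $i=n$.
\item[(c)] A real representation $V$ with $V^G=0$ is a sum of nontrivial rotations, so its Euler class $e(V)\in H^{\dim V}(BG)$ is nonzero.
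\end{itemize}
In particular (c) applies to the $(p-1)$-dimensional representation
\[
W:=\Bigl\{y\in\R^{\Z_p}:\sum_iy_i=0\Bigr\}.
\]

\subsection{Sequences on the circle}

Let $\Delta\subset\R^{\Z_p}$ be the standard simplex. For $s\in\Delta$ the numbers $1-ps_i$ have sum zero. Hence there is a unique $\xi(s)\in W$ with
\begin{equation}\label{eq:xi}
\xi(s)_{i+1}-\xi(s)_i=1-ps_i\qquad(i\in\Z_p).
\end{equation}
The map $\xi$ is affine, and it is equivariant by uniqueness. Reducing modulo $2$, we regard it as a $G$-map $\Delta\to\SS^{\Z_p}$. Then
\begin{equation}\label{eq:antipodal}
s_i=0\quad\Longrightarrow\quad\rho\bigl(\xi(s)_i,\xi(s)_{i+1}\bigr)=1.
\end{equation}
This is a periodic analogue of the functions of Lindenstrauss used in \cite{TTY20}, which increase by one along an orbit outside a sparse set.

\begin{lem}\label{lem:omega}
The space $\Omega:=\{x\in\SS^{\Z_p}:x_i\ne x_{i+1}\text{ for all }i\}$ has index at most $1$.
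\end{lem}

\begin{proof}
Represent $x_{i+1}-x_i$ by $d_i\in(0,2)$. Then $\sum_id_i=2j$, where $j\in\{1,\dots,p-1\}$ is invariant and locally constant. The continuous function
\[
\mu(x):=x_0+\frac1p\sum_{i=1}^{p-1}(d_0+\dots+d_{i-1})\in\SS
\]
satisfies $\mu(\sigma x)=\mu(x)+2j/p$. So for each $j$ the corresponding part of $\Omega$ maps equivariantly to a circle with a free rotation, which is a model of $E_1$.
\end{proof}

\subsection{The independence complex of a cycle}

Let $p$ be odd. A subset of $\Z_p$ is \textbf{independent} if it contains no pair $\{i,i+1\}$. The independence complex is
\[
K:=\{s\in\Delta:\supp s\text{ is independent}\}.
\]
It is a free $G$-complex, since it misses the barycenter of $\Delta$. For $p=3$ it consists of three points. For $p\ge5$, Kozlov \cite[Proposition 5.2]{Koz99} proved that $K$ is homotopy equivalent to the sphere $S^{k-1}$. Together with Lemma \ref{lem:dim}, this shows that for every odd $p$ and every $m\geq1$ the join $K^{*m}$ is $(mk-2)$-connected and
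\begin{equation}\label{eq:K}
\ind_pK^{*m}=\coind_pK^{*m}=mk-1.
\end{equation}
We realize this join as
\[
K^{*m}=\Bigl\{(t^a_i)_{1\le a\le m,\ i\in\Z_p}: t_i^a\ge0,\ \sum_{a,i}t^a_i=1,\ t^a_it^a_{i+1}=0\Bigr\},
\]
and define a $G$-map $\Psi:K^{*m}\to\Delta$ by $\Psi_i(t)=\sum_at_i^a$.

Let $K_i:=\{s\in K:s_i=0\}$.

\begin{lem}\label{lem:deletion}
If $p=3k+1$, the inclusions $K_i\subset K$ and $K_i\cap K_{i+3}\subset K$ are homotopy equivalences.
\end{lem}

\begin{proof}
Deleting a vertex whose link is contractible is a homotopy equivalence. In $K_i$, the link of $i+3$ is a cone with apex $i+1$. So it suffices to treat the first inclusion.

The link of $i$ in $K$ is the independence complex of a path with $3(k-1)+1$ vertices. We show by induction on $r$ that the independence complex of a path with $3r+1$ vertices is contractible. For $r=0$ it is a point. For $r\geq1$, the link of the third vertex is a cone whose apex is the first vertex. Deleting the third vertex leaves the suspension of the complex for $r-1$.
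\end{proof}

\section{Cube complexes associated with periodic points}\label{sec:cube}

In this section $p$ is odd and $P:=P_p(\ZZ)$. Call an index $i$ \textbf{short} for $x\in\SS^{\Z_p}$ if $\rho(x_i,x_{i+1})<1/2$. Then $x\in P$ exactly when its short indices form an independent set. We compare $P$ with
\[
Q:=\{t\in(\R/\Z)^{\Z_p}:\{i:t_i\neq0\}\text{ is independent}\}.
\]
This is a cube complex with one vertex $0$ and one cube $[0,1]^I$ for each independent set $I$. It is the Salvetti complex of a right-angled Artin group, so its universal cover $\widetilde Q$ is a complete CAT(0) space \cite{Cha07}. Normalizing the vector of distances from the $t_i$ to $0$ gives a $G$-map
\begin{equation}\label{eq:QK}
Q\setminus\{0\}\longrightarrow K.
\end{equation}
The covers of $Q$ used below are familiar from the work of Bestvina and Brady \cite{BB97}. See \cite{Lea05} for finite group actions on them and \cite{LS11} for their chain complexes.

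\subsection{The universal cover}

\begin{prop}\label{prop:cat0}
Let $E$ be a simply connected finite $G$-complex. If there is a $G$-map $f:E\to P$, then there is a $G$-map $E\to K$.
\end{prop}

\begin{proof}
Let $T$ be the generator acting on $E$. Lift $y\mapsto f(y)_0$ to $F:E\to\R$, and put $d_i(y)=F(T^{i+1}y)-F(T^iy)$. Then $d_i(y)\equiv f(y)_{i+1}-f(y)_i$ modulo $2$, and
\begin{equation}\label{eq:sum0}
\sum_{i\in\Z_p}d_i(y)=0.
\end{equation}
Let $\psi:\R\to\R$ be the continuous function that equals $n$ on $[2n+\frac12,2n+\frac32]$ for each $n\in\Z$ and is affine on the remaining intervals. The number $\psi(d_i(y))$ is non-integral exactly when $i$ is short for $f(y)$. Let $\widehat Q\subset\R^{\Z_p}$ be the preimage of $Q$, which is a connected cover of $Q$. We obtain a $G$-map
\[
\Lambda:E\to\widehat Q,\qquad \Lambda(y)=\bigl(\psi(d_i(y))\bigr)_{i\in\Z_p}.
\]
The fixed points of $\widehat Q$ are the vertices $(n,\dots,n)$, $n\in\Z$. If $\Lambda(y)$ were one of them, the $d_i(y)$ would be all positive or all negative, contrary to \eqref{eq:sum0}. So $\Lambda$ misses the fixed points.

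Lift $\Lambda$ to $\widetilde\Lambda:E\to\widetilde Q$. By uniqueness of lifts, the shift on $\widehat Q$ has a lift $\widetilde\sigma$ to $\widetilde Q$ with $\widetilde\sigma\circ\widetilde\Lambda=\widetilde\Lambda\circ T$. Then $\widetilde\sigma^p$ is a deck transformation fixing a point, so it is the identity. A finite group of isometries of a complete CAT(0) space has a fixed point \cite[II.2.8]{BH99}; let $v$ be a fixed point of $\widetilde\sigma$. It lies over a fixed point of $\widehat Q$. Hence $v$ is a vertex and $v\notin\widetilde\Lambda(E)$.

For $z\ne v$, let $r(z)$ be the point on the geodesic from $v$ to $z$ whose distance from $v$ is $\min(\operatorname{dist}(v,z),1/2)$. The map $r$ commutes with $\widetilde\sigma$ and is continuous \cite[II.1.4]{BH99}, and $r(z)$ is never a vertex. Projecting $r\circ\widetilde\Lambda$ to $Q$ therefore gives a $G$-map $E\to Q\setminus\{0\}$. Compose it with \eqref{eq:QK}.
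\end{proof}

\subsection{The infinite cyclic cover}

Consider
\[
Q':=\Bigl\{(h,t)\in\R\times Q: h\equiv\sum_it_i \pmod 1\Bigr\},
\]
where $G$ acts only on $t$. For each independent set $I$ and each $j\in\Z$ there is a cell $[I,j]$, with characteristic map
\[
[0,1]^I\ni s\longmapsto\Bigl(j+\sum_{i\in I}s_i,\ s \bmod 1\Bigr).
\]
The vertices $v_j:=[\emptyset,j]$ are fixed by $G$.

Let $L_*$ be the augmented simplicial chain complex of $K$ over $\F_p$, graded so that $I$ has degree $|I|$. As $K$ is $(k-2)$-connected, $L_*$ has no homology in degrees less than $k$. The facets of $[I,j]$ are $[I\setminus\{i\},j+1]$ and $[I\setminus\{i\},j]$ for $i\in I$. Writing $[I,j]=\tau^jI$, we get a $G$-equivariant identification
\begin{equation}\label{eq:chain}
C_*(Q';\F_p)=L_*\otimes\F_p[\tau,\tau^{-1}],\qquad\partial=(\tau-1)\partial_L.
\end{equation}

Fix integers $a$ and $r$ with $1\le r\le k$. Let $B\subset Q'$ be the invariant subcomplex formed by the cells $[I,j]$ with $a\le j$ and $j+|I|\le a+r$. On $B$ we have $a\le h\le a+r$.

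\begin{lem}\label{lem:difference}
Let $\alpha\in H^{r-1}_G(B)$, and let $\alpha_j\in H^{r-1}(BG)$ be its restriction to $v_j$. Then
\[
\sum_{s=0}^r(-1)^s\binom rs\alpha_{a+s}=0.
\]
\end{lem}

\begin{proof}
Let $R_*$ be a free resolution of $\F_p$ over $\F_pG$. The total complex $R_*\otimes_GL_*$ has no homology in degrees less than $k$. Write its differential as $d'+d''$, where $d'$ comes from $R_*$ and $d''$ from $L_*$.

Let $z\in R_{r-1}\otimes_GL_0$ be a cycle representing a generator of $H_{r-1}(BG)$. Since $r-1<k$, it is a boundary in the total complex. So there are $y_b\in R_{r-b}\otimes_GL_b$ for $0\le b\le r$ such that
\[
d'y_0+d''y_1=z,\qquad d'y_b+d''y_{b+1}=0\quad(1\le b\le r-1).
\]
Note that $d''y_0=0$ and $d'y_r=0$. Put
\[
y:=\tau^a\sum_{b=0}^r(\tau-1)^{r-b}y_b.
\]
The $b$-th term involves only cells $[I,j]$ with $|I|=b$ and $a\le j\le a+r-b$. Thus $y\in R_*\otimes_GC_*(B)$. By \eqref{eq:chain} its boundary is
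\[
\tau^a\sum_{b=0}^{r-1}(\tau-1)^{r-b}(d'y_b+d''y_{b+1})=\tau^a(\tau-1)^rz.
\]
Hence $\alpha$ vanishes on $\tau^a(\tau-1)^rz$. The value of $\alpha$ on $\tau^jz$ is $\alpha_j(z)$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:lower}
Suppose that the integers $a$ and $r$ satisfy $1\le r\le k$ and $p/4\le a<a+r\le3p/4$. Then $\ind_pP\ge r+1$.
\end{prop}

\begin{proof}
Define
\[
P':=\Bigl\{(x,h,t)\in\SS^{\Z_p}\times B: x_{i+1}-x_i=\frac{2h}p-2t_i\text{ for all }i\Bigr\}.
\]
If $t_i=0$, then $x_{i+1}-x_i=2h/p\in[\frac12,\frac32]$, so $i$ is not short. Therefore $(x,h,t)\mapsto x$ is a $G$-map $P'\to P$.

The right-hand sides of the defining equations add up to $2h-2\sum_it_i=0$ in $\SS$. Consequently $P'\to B$ is a $G$-equivariant principal circle bundle, where $\SS$ acts by adding a constant to $x$. Let $\eta\in H^2_G(B)$ be its Euler class. On the fiber over $v_j$ the shift acts as translation by $2j/p$. So $\eta$ restricts to $ju$ at $v_j$.

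Assume that $\ind_pP\le r$. By (a), $w_{r+1}$ vanishes on $P'$. The Gysin sequence then gives $\alpha\in H^{r-1}_G(B)$ with $w_{r+1}=\eta\alpha$. Restricting to $v_j$ yields $w_{r+1}=ju\alpha_j$ for $a\le j\le a+r$. All these $j$ are invertible modulo $p$, so Lemma \ref{lem:difference} implies that
\[
0=\sum_{s=0}^r(-1)^s\binom rs\frac1{a+s}=\frac{r!}{a(a+1)\cdots(a+r)}\quad\text{in }\F_p.
\]
This is impossible because $r<p$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The prime $5$ needs a separate upper bound.

\begin{lem}\label{lem:five}
$\ind_5P_5(\ZZ)\le2$.
\end{lem}

\begin{proof}
The space $P_5(\ZZ)$ is a compact polyhedron with an invariant triangulation. Using $x_0$ and $d_i=x_{i+1}-x_i$ as coordinates, it is homeomorphic to $\SS\times D$, where $D$ is the space of the possible difference vectors $d$. By Lemma \ref{lem:dim} it is enough to show that $H^q(D;\Z)=0$ for $q\ge2$.

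For an independent set $I$, let $D_I\subset D$ be the part where the set of short indices is $I$. Here $|I|\le2$. Filter $D$ by the closed sets $\bigcup_{|I|\le b}D_I$. By the long exact sequences of compactly supported cohomology, it suffices to prove $H^q_c(D_I;\Z)=0$ for $q\ge2$.

On $D_I$, represent $d_i$ in $(-\frac12,\frac12)$ for $i\in I$ and in $[\frac12,\frac32]$ for $i\notin I$. Then $D_I$ splits into finitely many pieces according to the value $2j$ of $\sum_id_i$. On each piece, the projection to $(d_i)_{i\in I}$ is proper with convex fibers. By the Vietoris--Begle theorem, the piece has the same compactly supported cohomology as its image.

If $|I|\le1$, the image has dimension at most one. If $|I|=2$, the image is
\[
\bigl\{y\in(-\tfrac12,\tfrac12)^2:\tfrac32\le2j-y_1-y_2\le\tfrac92\bigr\}.
\]
It is empty unless $j=1$ or $j=2$, when the condition reads $y_1+y_2\le\frac12$ or $y_1+y_2\ge-\frac12$ respectively. Both sets are homeomorphic to a closed half-plane, so their compactly supported cohomology vanishes.
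\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $P=P_p(\ZZ)$. For $p=2$ and $p=3$, the points with $x_{i+1}-x_i=2/p$ for all $i$ form an invariant circle in $P$, so $\coind_pP\ge1$. For $p=2$ we also have $P\subset\Omega$, so both invariants equal $1$ by Lemma \ref{lem:omega}. From now on $p$ is odd.

\smallskip
\noindent\emph{The coindex.} By \eqref{eq:antipodal}, $\xi$ maps $K$ into $P$. Hence $\coind_pP\ge k-1$ by \eqref{eq:K}. If $p\ge5$, then $k\ge2$ and $E_k$ is simply connected. A $G$-map $E_k\to P$ would give a $G$-map $E_k\to K$ by Proposition \ref{prop:cat0}, contradicting \eqref{eq:K}. Thus $\coind_pP=k-1$. For $p=3$ the same argument excludes a $G$-map $E_2\to P$, so the coindex is $1$.

\smallskip
\noindent\emph{The index.} Let $U\subset P$ be the open set of points having a short index. Normalizing the vector
\[
\bigl(\max\{0,\tfrac12-\rho(x_i,x_{i+1})\}\bigr)_{i\in\Z_p}
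\]
gives a $G$-map $U\to K$. Since $P=U\cup(P\cap\Omega)$, Lemmas \ref{lem:union} and \ref{lem:omega} give
\[
\ind_pP\le(k-1)+1+1=k+1.
\]
The interval $[p/4,3p/4]$ contains at least $(p-1)/2$ integers, and $(p-1)/2\ge k+1$ for every prime $p\ge7$. For $p=3$ it contains $k+1=2$ integers. In these cases Proposition \ref{prop:lower} applies with $r=k$, and so $\ind_pP=k+1$. For $p=5$ it applies with $a=2$ and $r=1$, and Lemma \ref{lem:five} shows that the index is exactly $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:color}}

Let $n\ge4$ and $p\ge5$, and put $\ell:=(n-3)k$. The theorem is the combination of the following three statements.

\begin{lem}
If $(X,T)$ is $n$-colorable, then $\ind_pP_p(X)\le\ell+1$.
\end{lem}

\begin{proof}
Take a partition of unity $\varphi_1,\dots,\varphi_n$ subordinate to the coloring, so that $\varphi_a(y)\varphi_a(Ty)=0$ for all $y$. Let $U$ be the set of $y\in P_p(X)$ such that one of $\varphi_1,\dots,\varphi_{n-3}$ is positive somewhere on the orbit of $y$. Normalizing $(\varphi_a(T^iy))_{a\le n-3,\,i\in\Z_p}$ gives a $G$-map $U\to K^{*(n-3)}$. So $\ind_pU\le\ell-1$.

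Let $V$ be the set of $y\in P_p(X)$ such that $\varphi_{n-2}+\varphi_{n-1}+\varphi_n$ is positive on the whole orbit of $y$. Normalizing these three functions gives $g:V\to\Delta^2$. The points $g(y)$ and $g(Ty)$ have disjoint supports. Hence they are distinct and lie on the circle $\partial\Delta^2\cong\SS$. Thus $y\mapsto(g(T^iy))_i$ is a $G$-map $V\to\Omega$, and $\ind_pV\le1$. The invariant open sets $U$ and $V$ cover $P_p(X)$, so Lemma \ref{lem:union} finishes the proof.
\end{proof}

\begin{lem}
$\coind_pP_p(\CC_n)\ge\ell-1$.
\end{lem}

\begin{proof}
By \eqref{eq:K} it suffices to show that $(K^{*(n-3)},\sigma)$ is $n$-colorable. The first $n-3$ colors are the sets $\{t:t_0^a>0\}$. Cover $\SS$ by three open arcs $A_1,A_2,A_3$ of length $3/4$, and let the last three colors be
\[
U_b:=\Bigl\{t:\Psi_0(t)<\frac1{4p},\ \xi(\Psi(t))_0\in A_b\Bigr\}\qquad(b=1,2,3).
\]
These $n$ open sets cover $K^{*(n-3)}$. If $t\in U_b$, then by \eqref{eq:xi} the points $\xi(\Psi(t))_0$ and $\xi(\Psi(\sigma t))_0=\xi(\Psi(t))_1$ are more than $3/4$ apart. Hence $\sigma t\notin U_b$.
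\end{proof}

For the last step we view $\Hom(C_p,K_n)$ as the fiber of $\Psi:K^{*n}\to\Delta$ over the barycenter, following Babson and Kozlov \cite{BK07}. The usual Euler class argument settles the case $p=3k-1$. For $p=3k+1$ it falls short by two, and we recover the loss with Lemma \ref{lem:deletion}.

\begin{prop}
$\ind_pP_p(\CC_n)\ge\ell+1$.
\end{prop}

\begin{proof}
Let $J:=K^{*n}$, which is $(nk-2)$-connected. Define $\Phi:J\to W$ by $\Phi(t)=(\Psi_i(t)-1/p)_i$. The invariant open set
\[
O:=\{t\in J:\Psi_i(t)>0\text{ for all }i\}
\]
contains $\Phi^{-1}(0)$. Dividing $t_i^a$ by $\Psi_i(t)$ gives a $G$-map $O\to P_p(\CC_n)$. Assume that $\ind_pP_p(\CC_n)\le\ell$. Then $w:=w_{\ell+1}$ vanishes on $O$ by (a).

Let $(Y,Y_0)$ be a pair of $G$-complexes, and let $q:Y\to J$ be a $G$-map such that $\Phi\circ q$ has no zero on $Y_0$. Let $\varepsilon\in H_G^{p-1}(Y,Y_0)$ be the pullback under $\Phi\circ q$ of the Thom class in $H_G^{p-1}(W,W\setminus\{0\})$. Its image in $H_G^{p-1}(Y)$ is $e(W)$. We claim that
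\begin{equation}\label{eq:vanish}
w\varepsilon=0\quad\text{in }H^*_G(Y,Y_0).
\end{equation}
Indeed, $\varepsilon$ comes from a class relative to the open set $\{\Phi\circ q\ne0\}$, and $w$ comes from a class relative to the open set $q^{-1}(O)$. These two sets cover $Y$, so the product vanishes. We now choose $(Y,Y_0)$ so as to contradict \eqref{eq:vanish}.

\smallskip
\noindent Case 1. $p=3k-1$. Take $(Y,Y_0)=(J,\emptyset)$ and $q=\mathrm{id}$. Then $w\varepsilon=w\,e(W)$ has degree $\ell+p=nk-1$. It is nonzero by (b) and (c).

\smallskip
\noindent Case 2. $p=3k+1$. Let $D$ be a solid regular $p$-gon in the plane, centered at $0$, whose vertices in cyclic order are $c_0,c_3,c_6,\dots$, with indices in $\Z_p$. Let the generator of $G$ act by the rotation $c_i\mapsto c_{i-1}$. Put $J_i:=K_i^{*n}=\{\Psi_i=0\}$, so that $\sigma J_i=J_{i-1}$. Take $Y:=J\times D$, let $q$ be the projection, and set
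\[
Y_0:=\bigcup_{i\in\Z_p}\Bigl(J_i\times\{c_i\}\ \cup\ (J_i\cap J_{i+3})\times[c_i,c_{i+3}]\Bigr).
\]
This is an invariant subcomplex, and $\Phi\circ q$ has no zero on it.

By Lemma \ref{lem:deletion}, the inclusions of $J_i$ and $J_i\cap J_{i+3}$ into $J$ are homotopy equivalences. Filtering by the skeleta of $\partial D$ and using the five lemma, we see that $Y_0\subset J\times\partial D$ induces an isomorphism on cohomology, and hence on Borel cohomology. Together with the Thom isomorphism this gives
\[
H_G^*(Y,Y_0)\cong H^*_G(J\times D,J\times\partial D)\cong H_G^{*-2}(J)
\]
as $H^*(BG)$-modules. Let $\beta\in H_G^{p-3}(J)$ correspond to $\varepsilon$.

Restricting to $J\times\{0\}$ shows that $e(W)$ is a multiple of $\beta$ in $H_G^*(J)$. Since $p-1=3k\le nk-1$, we have $e(W)\neq0$ there by (b) and (c). So $\beta\ne0$. Since $p-3<nk-1$, (b) also shows that $\beta$ comes from $BG$, so it is a nonzero multiple of $u^{(p-3)/2}$. The class $w\beta$ has degree $\ell+p-2=nk-1$, and it is nonzero by (b). Hence $w\varepsilon\ne0$.
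\end{proof}

\section{Proofs of Theorems \ref{thm:torus} and \ref{thm:real}}

The dimension in the next lemma is the one that occurs in \cite{Ste84}. What we need is that the separation constant $\delta=1$ does not depend on $p$.

\begin{lem}\label{lem:sphere}
For every prime $p$ and every $N\ge2$, there is a $G$-map
\[
E_{(N-1)(p-1)-1}\longrightarrow P_p\bigl(\XX(\SS^N,1,1)\bigr).
\]
\end{lem}

\begin{proof}
The representation $\{(y^1,\dots,y^N)\in W^N:\sum_ay^a=0\}$ has dimension $(N-1)(p-1)$ and no nonzero fixed vector. Its unit sphere is a model of $E_{(N-1)(p-1)-1}$. For $y$ on this sphere put
\[
m_i:=\min_ay_i^a\le0,\qquad M:=-\sum_im_i,\qquad s_i^a:=\frac{y_i^a-m_i}M.
\]
Here $M>0$, since $m_i=0$ forces $y_i^a=0$ for all $a$. Each $s^a$ lies in $\Delta$, and for every $i$ there is an $a$ with $s_i^a=0$. By \eqref{eq:antipodal}, $y\mapsto(\xi(s^1),\dots,\xi(s^N))$ is the required map.
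\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Lemma \ref{lem:sphere} gives the lower bound. The upper bound is a coincidence argument of the type used by Munkholm \cite{Mun69}.

Put $m=N-1$ and $n=m(p-1)$, so that $n$ is even and $n>m\ge1$. As a model of $E_n$ take $E=S^{n-1}*G$, with a free linear action on $S^{n-1}$, and let $T$ be the generator. Thus $E$ is obtained from $S^{n-1}$ by attaching $G\times D^n$, and it is simply connected.

Suppose there is a $G$-map $E\to P_p(\XX(\SS^N,1,\delta))$. Lift its zeroth coordinate to $F:E\to\R^N$. Then $F(Ty)\ne F(y)$, and we can define
\[
g:E\to S^m,\qquad g(y)=\frac{F(Ty)-F(y)}{|F(Ty)-F(y)|}.
\]
The numerators add up to zero along each orbit, so $g$ is not constant on any orbit. In other words, the $G$-map $\Gamma_g:=(g\circ T^i)_i$ from $E$ to $M:=(S^m)^{\Z_p}$ misses the diagonal.

The normal bundle of the diagonal is $TS^m\otimes W$. It is orientable, and $G$ preserves the orientation because $p$ is odd. Let $\theta\in H_G^n(M)$ be the image of its equivariant Thom class. Then $\Gamma_g^*\theta=0$. The restriction of $\theta$ to a diagonal point $\bar o=(o,\dots,o)$ is $e:=e(W^m)$, which is nonzero by (c).

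Since $S^{n-1}$ bounds a disc in $E$, the map $g$ is homotopic to a map $g'$ that equals $o$ on $S^{n-1}$. Then $\Gamma_g$ is equivariantly homotopic to $\Gamma_{g'}$. The class $\theta-e$ comes from $H^n_G(M,\bar o)$, and its pullback under $\Gamma_{g'}$ lies in
\[
H_G^n(E,S^{n-1})\cong H^n(D^n,\partial D^n).
\]
It is computed by pulling back an ordinary cohomology class of $M$ along a map $S^n\to M$. The ring $H^*(M)$ is generated in degree $m<n$, so the result is zero. Therefore $\Gamma_g^*\theta=e$ in $H_G^n(E)$. This is nonzero by (b), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The implication (1)$\Rightarrow$(2) is Theorem \ref{thm:TTY}. Assume (2), and choose $N\ge2$ with $\ind_pY_p\le(N-1)(p-1)-1$ for every prime $p$. Let $Y$ be the disjoint union of the $Y_p$, and let $T:Y\to Y$ act as the generator on each of them.

Let $q$ be a positive integer. If $p>q$, then $(Y_p,T^q)$ is a free $\Z_p$-space. It has the same index as $(Y_p,T)$, because changing the generator turns a model of $E_n$ into another one. By Lemma \ref{lem:sphere} it has a $\Z_p$-map to $P_p(\XX(\SS^N,1,1))$. Take the zeroth coordinates of these maps, and use a constant map on $Y_p$ for $p\le q$. This gives a continuous $f_q:Y\to\SS^N$ such that
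\begin{equation}\label{eq:fq}
\rho_N\bigl(f_q(y),f_q(T^qy)\bigr)=1\qquad(y\in Y_p,\ p>q).
\end{equation}

Let $g_p:Y\to Y_p\sqcup\{*\}$ be the identity on $Y_p$ and equal to the isolated point $*$ elsewhere. The maps $f_q$ and $g_p$ together define a continuous injection $F$ of $Y$ into the compact metrizable space
\[
A:=\prod_{q\ge1}\SS^N\times\prod_p\bigl(Y_p\sqcup\{*\}\bigr).
\]
The map $\iota:Y\to A^\Z$ given by $\iota(y)=(F(T^iy))_{i\in\Z}$ is equivariant, continuous and injective. So it embeds each compact space $Y_p$. Let $X$ be the closure of $\iota(Y)$, equipped with the shift. (If all the $Y_p$ are empty, take an irrational rotation instead.)

Consider $x\in X\setminus\iota(Y)$. Finite unions of the sets $\iota(Y_p)$ are closed, so $x=\lim_j\iota(y_j)$ with $y_j\in Y_{p_j}$ and $p_j\to\infty$. For any fixed $q$, \eqref{eq:fq} shows that $x_0$ and $x_q$ are at distance $1$ in the $q$-th factor $\SS^N$ of $A$. Hence $x$ is not periodic. The points of $\iota(Y_p)$ have least period $p$. We conclude that $X$ is fixed-point free and that $P_p(X)=\iota(Y_p)$ for every prime $p$.
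\end{proof}

\end{document}
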